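# A short proof that the heart of a cotorsion pair is abelian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nakaoka proved that the heart of any cotorsion pair in a triangulated category is abelian. We give a short, self-contained proof that constructs images first. One octahedron factors a morphism through an object of the heart. The same factorization, applied again, shows that the two factors are a cokernel and a kernel, and abelianness follows formally. The proof needs no reflections, no separate construction of kernels or cokernels, and no characterization of epimorphisms. It also works in extriangulated categories.

## 1. Introduction

### The theorem

Let $\mathcal C$ be a triangulated category. Subcategories are full and closed under isomorphisms, and "triangle" means distinguished triangle. For subcategories $\mathcal X,\mathcal Y$, let $\mathcal X*\mathcal Y$ consist of the objects $E$ admitting a triangle $X\to E\to Y\to X[1]$ with $X\in\mathcal X$ and $Y\in\mathcal Y$. By the octahedral axiom, $*$ is associative [BBD, 1.3.10].

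A *cotorsion pair* is a pair $(\mathcal U,\mathcal V)$ of additive subcategories, closed under direct summands, such that
$$\mathcal C(\mathcal U,\mathcal V[1])=0\qquad\text{and}\qquad \mathcal C=\mathcal U*\mathcal V[1].$$
Put
$$\mathcal W=\mathcal U\cap\mathcal V,\qquad \mathcal C^-=\mathcal U[-1]*\mathcal W,\qquad \mathcal C^+=\mathcal W*\mathcal V[1],\qquad \mathcal H=\mathcal C^-\cap\mathcal C^+.$$
Write $f\equiv g$ if $f-g$ factors through an object of $\mathcal W$. Let $\underline{\mathcal C}=\mathcal C/\mathcal W$ be the quotient by this relation, and let $\underline f$ be the class of $f$. The *heart* is the full additive subcategory $\underline{\mathcal H}=\mathcal H/\mathcal W$ of $\underline{\mathcal C}$.

**Theorem A** (Nakaoka [N1, Theorem 6.4]). *The heart of any cotorsion pair in any triangulated category is abelian.*

### Previous proofs

Theorem A unifies two earlier results. The heart of a $t$-structure is abelian by Beilinson, Bernstein and Deligne [BBD]. The quotient by a cluster tilting subcategory is abelian by Koenig and Zhu [KZ], following [BMR, KR].

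Nakaoka's proof has three stages.

1. Construct reflections into $\mathcal C^+/\mathcal W$, and show that they send $\mathcal C^-$ into $\mathcal H$ [N1, §4].
2. Construct the cokernel of a morphism by reflecting a modified cone, and construct kernels dually [N1, §5].
3. Characterize the epimorphisms of the heart and show that their cocones lie in $\mathcal C^-$. Then reflect these cocones to prove that every epimorphism is a cokernel [N1, §6].

This approach was extended to twin cotorsion pairs by Nakaoka [N2], to exact categories by Liu [L], and to extriangulated categories by Liu and Nakaoka [LN]. These are the simplest proofs I know. They first show that the heart has kernels and cokernels, and then analyse an arbitrary epimorphism.

There are also more structural approaches. Ogawa describes the heart as a category of left exact functors [O1] and as a localization [O2, O3]. Deducing Theorem A in this way requires localization theory and an equivalence with the heart. In 2026, Mochizuki, Nakaoka and Ogawa [MNO] recovered Theorem A as the case $n=1$ of a theorem on $n$-cotorsion pairs. They construct compatible pretriangulated and extriangulated structures on the heart.

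### What is new

The contribution is a proof of Theorem A that dispenses with all three stages above. It rests on the following observation.

> Every morphism from an object of $\mathcal C^-$ to an object of $\mathcal C^+$ factors through an object of $\mathcal H$, as a morphism with cone in $\mathcal U$ followed by a morphism with cone in $\mathcal V[1]$.

The middle object comes from one octahedron and already lies in $\mathcal H$, so nothing has to be reflected. We apply the observation to a morphism $f$ of $\mathcal H$ to write $f=me$. We then apply it to the morphism preceding $e$ in its triangle, and this exhibits $\underline e$ as a cokernel. To my knowledge this argument is new.

Its elementary ingredients have precedents. Factoring a morphism by decomposing its cone is classical for $t$-structures and abelian subcategories; see [BBD, §1.2], [LV] and [J, §5]. Lemma 1 appears in [LN, §2]. The chase in Lemma 3 is that of [N1, Proposition 5.3]. Lemma 5 is the classical fact that an additive Puppe-exact category is abelian [P, M]. All of these are proved below, so Section 2 uses only basic properties of triangulated categories.

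## 2. Proof of Theorem A

The setting is self-dual. Indeed, $(\mathcal V,\mathcal U)$ is a cotorsion pair in $\mathcal C^{\mathrm{op}}$, and passing to it exchanges $\mathcal C^+$ and $\mathcal C^-$. The letters $U,V,W$, with or without primes, always denote objects of $\mathcal U,\mathcal V,\mathcal W$ respectively.

**Lemma 1.** *We have $\mathcal C^-*\mathcal U\subseteq\mathcal C^-$ and $\mathcal V*\mathcal C^+\subseteq\mathcal C^+$.*

*Proof.* If $E\in\mathcal U*\mathcal U$, then $\mathcal C(E,\mathcal V[1])=0$. A triangle $U\to E\to V[1]\to U[1]$ therefore makes $E$ a summand of $U$. Hence $\mathcal U*\mathcal U\subseteq\mathcal U$.

Since $\mathcal C=\mathcal U[-1]*\mathcal V$, each $U\in\mathcal U$ lies in a triangle $U'[-1]\to U\to V\to U'$. Here $V\in\mathcal U*\mathcal U$, so $V\in\mathcal W$. Thus $\mathcal U\subseteq\mathcal U[-1]*\mathcal W$, and
$$\mathcal C^-*\mathcal U=\mathcal U[-1]*\mathcal W*\mathcal U\subseteq\mathcal U[-1]*\mathcal U\subseteq\mathcal U[-1]*\mathcal U[-1]*\mathcal W\subseteq\mathcal C^-.$$
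The other inclusion is dual. ∎

**Lemma 2** (factorization). *Every $f\colon A\to B$ with $A\in\mathcal C^-$ and $B\in\mathcal C^+$ is a composite $A\xrightarrow{e}I\xrightarrow{m}B$ with*
$$I\in\mathcal H,\qquad \operatorname{cone}(e)\in\mathcal U,\qquad \operatorname{cone}(m)\in\mathcal V[1].$$

*Proof.* Choose, in turn, triangles
$$A\xrightarrow{f}B\xrightarrow{g}C\to A[1],\qquad U\to C\xrightarrow{v}V[1]\to U[1],\qquad V\to I\xrightarrow{m}B\xrightarrow{vg}V[1].$$
The octahedral axiom for the composite $vg$ gives a triangle $A\xrightarrow{e}I\to U\to A[1]$ with $me=f$. So $I$ lies in both $\mathcal C^-*\mathcal U$ and $\mathcal V*\mathcal C^+$. By Lemma 1, $I\in\mathcal H$. ∎

**Lemma 3.** *For any triangle $U[-1]\xrightarrow{x}A\xrightarrow{e}I\to U$ with $U\in\mathcal U$, and any $T\in\mathcal C^+$, the sequence*
$$0\to\underline{\mathcal C}(I,T)\xrightarrow{e^*}\underline{\mathcal C}(A,T)\xrightarrow{x^*}\underline{\mathcal C}(U[-1],T)$$
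*is exact.*

*Proof.* We have $ex=0$. Suppose $s\colon A\to T$ satisfies $sx\equiv0$. Since $\mathcal C(U[-1],\mathcal W)=0$, we get $sx=0$, so $s$ factors through $e$.

Suppose $t\colon I\to T$ satisfies $te\equiv0$. Choose a triangle $W\to T\xrightarrow{v}V[1]\to W[1]$. Since $\mathcal C(\mathcal W,V[1])=0$, we get $vte=0$. Hence $vt$ factors through $U$, and so $vt=0$. Therefore $t$ factors through $W$, that is, $t\equiv 0$. ∎

**Proposition 4.** *Every morphism of $\underline{\mathcal H}$ is a cokernel followed by a kernel.*

*Proof.* Let $f\colon A\to B$ be a morphism of $\mathcal H$. Write $f=me$ as in Lemma 2, and take a triangle
$$U[-1]\xrightarrow{x}A\xrightarrow{e}I\to U.$$
Since $U[-1]\in\mathcal C^-$ and $A\in\mathcal C^+$, Lemma 2 also applies to $x$. It writes $x$ as a composite
$$U[-1]\xrightarrow{p}K\xrightarrow{k}A,\qquad K\in\mathcal H,\quad \operatorname{cone}(p)\in\mathcal U.$$
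Let $T\in\mathcal H$. By Lemma 3 for $p$, the map $p^*\colon\underline{\mathcal C}(K,T)\to\underline{\mathcal C}(U[-1],T)$ is injective. So $k^*$ has the same kernel as $x^*=p^*k^*$. By Lemma 3 for $e$, the sequence
$$0\to\underline{\mathcal H}(I,T)\xrightarrow{e^*}\underline{\mathcal H}(A,T)\xrightarrow{k^*}\underline{\mathcal H}(K,T)$$
is therefore exact. This says that $\underline e=\operatorname{coker}\underline k$ in $\underline{\mathcal H}$.

We used only that $e$ is a morphism of $\mathcal H$ with cone in $\mathcal U$. Dually, since $m$ is a morphism of $\mathcal H$ with cone in $\mathcal V[1]$, its class $\underline m$ is a kernel. ∎

**Lemma 5.** *An additive category in which every morphism is a cokernel followed by a kernel is abelian.*

*Proof.* Given $f$, write $f=me$ with $m$ a kernel and $e=\operatorname{coker}g$. Write $g=kp$ with $p$ a cokernel and $k=\ker h$. Since $p$ is epic, $e=\operatorname{coker}k$. Hence $fk=0$, and $h$ factors through $e$.

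If $ft=0$, then $et=0$ because $m$ is monic. So $ht=0$, and $t$ factors uniquely through $k$. Thus $k=\ker f$.

If $f$ is monic, then $k=0$. So $e$ is invertible and $f=me$ is a kernel.

Dually, every morphism has a cokernel and every epimorphism is a cokernel. ∎

Proposition 4 and Lemma 5 prove Theorem A. ∎

## 3. The extriangulated case

The proof of Theorem A is complete. This section shows that the same method gives the more general theorem of Liu and Nakaoka, which includes exact categories.

Let $(\mathcal C,\mathbb E,\mathfrak s)$ be an extriangulated category [NP]. Write conflations as $A\rightarrowtail B\twoheadrightarrow C$, and define $*$ using conflations. A cotorsion pair now consists of additive subcategories $\mathcal U,\mathcal V$, closed under summands, such that $\mathbb E(\mathcal U,\mathcal V)=0$ and every object $C$ admits conflations
$$V\rightarrowtail U\twoheadrightarrow C\qquad\text{and}\qquad C\rightarrowtail V'\twoheadrightarrow U'.$$
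Put $\mathcal W=\mathcal U\cap\mathcal V$. Let $\mathcal C^+$ consist of the objects $C$ admitting a conflation $V\rightarrowtail W\twoheadrightarrow C$, and let $\mathcal C^-$ consist of those admitting a conflation $C\rightarrowtail W\twoheadrightarrow U$. Define $\mathcal H$ and $\underline{\mathcal H}$ as before.

**Theorem B** ([LN, Theorem 3.2]). *The category $\underline{\mathcal H}$ is abelian.*

Besides the axioms, we use three standard facts and their duals. None concerns cotorsion pairs.

* **(E1)** A conflation $A\rightarrowtail B\twoheadrightarrow C$ with class $\delta$ induces an exact sequence
$$\mathcal C(C,-)\to\mathcal C(B,-)\to\mathcal C(A,-)\xrightarrow{s\mapsto s_*\delta}\mathbb E(C,-)\to\mathbb E(B,-)\to\mathbb E(A,-)$$
[NP, Propositions 3.3 and 3.11].
* **(E2)** Given conflations $A_1\overset{a}{\rightarrowtail}B_1\twoheadrightarrow C$ and $A_2\rightarrowtail B_2\twoheadrightarrow C$, there are conflations $A_1\overset{e}{\rightarrowtail}M\twoheadrightarrow B_2$ and $A_2\rightarrowtail M\overset{m}{\twoheadrightarrow}B_1$ with $me=a$ [NP, Proposition 3.15].
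* **(E3)** If $w\colon A\to D$ is an inflation and $f\colon A\to B$ is any morphism, then $\binom fw\colon A\to B\oplus D$ is an inflation [NP, Corollary 3.16], [LN, Proposition 1.20].

*Proof of Theorem B.*

*Step 1: closure.* If $E\in\mathcal U*\mathcal U$, then $\mathbb E(E,\mathcal V)=0$ by (E1). So any conflation $V\rightarrowtail U\twoheadrightarrow E$ splits, and $E\in\mathcal U$.

Now take conflations $A\rightarrowtail I\twoheadrightarrow U$ and $A\rightarrowtail W\twoheadrightarrow U'$. The dual of (E2) gives a conflation $I\rightarrowtail M\twoheadrightarrow U'$ with $M\in\mathcal W*\mathcal U\subseteq\mathcal U$. Choose $M\rightarrowtail V\twoheadrightarrow U''$; then $V\in\mathcal W$. Axiom (ET4) gives $I\rightarrowtail V\twoheadrightarrow N$ with $N\in\mathcal U*\mathcal U\subseteq\mathcal U$. Thus $\mathcal C^-*\mathcal U\subseteq\mathcal C^-$. Dually, $\mathcal V*\mathcal C^+\subseteq\mathcal C^+$.

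*Step 2: factorization.* Let $f\colon A\to B$ with $A\in\mathcal C^-$ and $B\in\mathcal C^+$. Choose an inflation $w\colon A\to W$. By (E3), the morphism $\binom fw$ begins a conflation $A\rightarrowtail B\oplus W\twoheadrightarrow C$. Apply (E2) to this and a conflation $V\rightarrowtail U\twoheadrightarrow C$. We obtain
$$A\overset{e}{\rightarrowtail}I\twoheadrightarrow U,\qquad V\rightarrowtail I\overset{m}{\twoheadrightarrow}B\oplus W,\qquad f=\pi me,$$
where the projection $\pi\colon B\oplus W\to B$ is invertible in $\underline{\mathcal C}$. By Step 1, $I\in\mathcal H$.

*Step 3: cancellation.* Let $A\overset{e}{\rightarrowtail}I\twoheadrightarrow U$ be a conflation. Suppose $t\colon I\to T$ satisfies $te\equiv0$, where $T\in\mathcal C^+$. Let $\lambda$ be the class of a conflation $V\rightarrowtail W\twoheadrightarrow T$. Since $\mathbb E(\mathcal W,V)=0$, we have $e^*t^*\lambda=0$. Since $\mathbb E(U,V)=0$, (E1) gives $t^*\lambda=0$. By the dual of (E1), $t$ factors through $W$, so $t\equiv0$.

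*Step 4: the second factorization.* In Step 2, suppose $A,B\in\mathcal H$. Let $\delta$ be the class of $A\rightarrowtail I\twoheadrightarrow U$, and choose a deflation $W'\twoheadrightarrow I$. Apply $(\mathrm{ET4})^{\mathrm{op}}$ to $W'\twoheadrightarrow I\twoheadrightarrow U$. It gives a conflation $X\rightarrowtail W'\twoheadrightarrow U$, with class $\varepsilon$, and a morphism $x\colon X\to A$ such that $\delta=x_*\varepsilon$ and $ex$ factors through $W'$. In particular, $X\in\mathcal C^-$ and $ex\equiv0$.

Step 2 applied to $x$ gives $x=kp$, with a conflation $X\overset{p}{\rightarrowtail}K\twoheadrightarrow U'$ and $K\in\mathcal H$. By Step 3 for $p$, we have $ek\equiv0$.

Suppose $s\colon A\to T$ satisfies $sk\equiv0$, where $T\in\mathcal H$. Then $sx\equiv0$. Since $\mathbb E(U,\mathcal W)=0$, we get $s_*\delta=(sx)_*\varepsilon=0$. By (E1), $s=te$ for some $t$, and $\underline t$ is unique by Step 3. Hence $\underline e=\operatorname{coker}\underline k$.

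Dually, $\underline m$ is a kernel, and hence so is $\underline{\pi m}$. Lemma 5 completes the proof. ∎

## References

[BBD] A. Beilinson, J. Bernstein, P. Deligne, *Faisceaux pervers*, Astérisque 100 (1982).

[BMR] A. B. Buan, B. R. Marsh, I. Reiten, *Cluster-tilted algebras*, Trans. Amer. Math. Soc. 359 (2007).

[J] P. Jørgensen, *Proper abelian subcategories of triangulated categories and their tilting theory*, arXiv:2109.01395.

[KR] B. Keller, I. Reiten, *Cluster-tilted algebras are Gorenstein and stably Calabi–Yau*, Adv. Math. 211 (2007).

[KZ] S. Koenig, B. Zhu, *From triangulated categories to abelian categories: cluster tilting in a general framework*, Math. Z. 258 (2008).

[L] Y. Liu, *Hearts of twin cotorsion pairs on exact categories*, J. Algebra 394 (2013); arXiv:1302.5187.

[LN] Y. Liu, H. Nakaoka, *Hearts of twin cotorsion pairs on extriangulated categories*, J. Algebra 528 (2019); arXiv:1702.00244.

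[LV] F. Loregian, S. Virili, *Factorization systems on (stable) derivators*, arXiv:1705.08565.

[M] B. Mitchell, *Theory of Categories*, Academic Press, 1965.

[MNO] N. Mochizuki, H. Nakaoka, Y. Ogawa, *Extended heart construction (I): the heart of $n$-cotorsion pairs on triangulated categories*, arXiv:2608.03212.

[N1] H. Nakaoka, *General heart construction on a triangulated category (I): unifying $t$-structures and cluster tilting subcategories*, Appl. Categ. Structures 19 (2011); arXiv:0907.2080.

[N2] H. Nakaoka, *General heart construction for twin torsion pairs on triangulated categories*, J. Algebra 374 (2013); arXiv:1111.1820.

[NP] H. Nakaoka, Y. Palu, *Extriangulated categories, Hovey twin cotorsion pairs and model structures*, Cah. Topol. Géom. Différ. Catég. 60 (2019).

[O1] Y. Ogawa, *Auslander's defects over extriangulated categories: an application for the General Heart Construction*, arXiv:1911.00259.

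[O2] Y. Ogawa, *Abelian categories from triangulated categories via Nakaoka–Palu's localization*, arXiv:2005.13861.

[O3] Y. Ogawa, *Localization of triangulated categories with respect to extension-closed subcategories*, arXiv:2205.12116.

[P] D. Puppe, *Korrespondenzen in abelschen Kategorien*, Math. Ann. 148 (1962).
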